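# Elliptic pencils of minimal degree on K3 surfaces of genus 4, 6 and 8, without Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the results of Hoff and Knutsen on Brill–Noether general K3 surfaces with many elliptic pencils of minimal degree. Genus 4 and 6 follow from one equation. Genus 8 follows from the non-effectivity of two divisor classes on one quartic surface. We show that the maximal number of pencils in genus 8 is eight, not nine as was claimed, and we settle the two unirationality cases that were left open.

## 1. Introduction

We work over $\mathbb C$. Let $g\in\{4,6,8\}$ and $d=g/2+1$. A polarized K3 surface $(S,L)$ with $L^2=2g-2$ is *Brill–Noether general* if $h^0(M)h^0(N)\le g$ whenever $L=M+N$ with $M,N\neq0$. A *minimal pencil* is an elliptic pencil $|E|$ with $E\cdot L=d$.

Let $\Lambda_4=U(3)$ have basis $E_1,E_2$ with $E_j^2=0$ and $E_1\cdot E_2=3$, and put $L=E_1+E_2$. Next consider the lattice with basis $L,E_1,\dots,E_i$ and
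$$L^2=2g-2,\qquad L\cdot E_j=d,\qquad E_j^2=0,\qquad E_j\cdot E_k=2\quad(j\ne k).$$
Call it $\Lambda_6$ if $(g,i)=(6,4)$, and $N_i$ if $g=8$.

For such a lattice $\Lambda$, let $\mathcal F^\Lambda$ be the moduli space of K3 surfaces with a primitive embedding $\Lambda\hookrightarrow\operatorname{Pic}S$ (a *marking*) for which $L$ is ample. Let $\mathcal P^\Lambda$ parametrize marked surfaces together with a smooth curve $C\in|L|$. Write $\mathcal F(i)$ and $\mathcal P(i)$ when $\Lambda=N_i$, and let $m_i:\mathcal P(i)\to\mathcal M_8$ be the moduli map.

**Theorem.**

**(a)** *The maximal number of minimal pencils on a Brill–Noether general K3 surface of genus $4,6,8$ is $2,5,8$ respectively.*

**(b)** *For $g=4,6$, the spaces $\mathcal P^{\Lambda_g}$ and $\mathcal F^{\Lambda_g}$ are unirational, and $\mathcal P^{\Lambda_g}\to\mathcal M_g$ is dominant. A general curve of genus $g$ is a hyperplane section of a Brill–Noether general K3 surface whose minimal pencils induce all its $g^1_d$'s. They satisfy $E_1+E_2=L$, respectively $E_1+\dots+E_5=2L$.*

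**(c)** *For $1\le i\le8$, a general member of $\mathcal F(i)$ is Brill–Noether general and has exactly $i$ minimal pencils. They induce $i$ distinct $g^1_5$'s on a general $C\in|L|$. For $0\le i\le 8$, the general fibre of $m_i$ has dimension $\max(0,6-i)$ and the image has codimension $\max(0,i-6)$. A general curve of genus $8$ is a hyperplane section of a K3 surface on which exactly six of its $g^1_5$'s are induced by elliptic pencils, and of none on which seven are.*

**(d)** *The spaces $\mathcal F(i)$ and $\mathcal P(i)$ are unirational for $1\le i\le9$.*

### Previous results

Hoff and Knutsen [HK] obtained (a) for $g=4,6$, parts (b) and (c), and the unirationality of $\mathcal F(i)$ for $1\le i\le6$ and $i=9$. They left $i=7,8$ open. They quote the case $i=0$ from Mukai [Mu], and we do not reprove it. Dominance in genus 6 also follows from the double covers of Artebani and Kondō [AK]. I know of no other proof of the genus 8 statements.

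The proof in [HK] uses Mukai's Grassmannian models, stable rigid bundles, projective duality, a bound on $h^1(\Omega_S(L))$ and the unirationality of a Hurwitz space. It also refers to a Macaulay2 construction.

### What is new

Our proof uses none of these tools. In genus 8 we embed $S$ as a quartic by $|L-E_1|$, a model that plays an auxiliary role in [HK]. The key observation is that **the other minimal pencils become lines, trisecant to the members of $|E_1|$ and quadrisecant to those of $|L|$**. Containing given curves is a linear condition on a quartic. The trisecants therefore give unirationality, including the new cases $i=7,8$, and the quadrisecants determine the moduli map.

Two assertions of [HK] are false, and we prove corrected versions. Statement numbers refer to the arXiv text.

* Lemma 6.5 and Proposition 6.6 assert that nine minimal pencils occur on a Brill–Noether general surface of genus 8. Section 2 disproves this, together with the case $i=9$ of Proposition 6.10 and Corollary 6.11. The proof of (c) in [HK] starts from such a surface, so it also needs to be replaced.
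* Corollary 5.3, on Lazarsfeld–Mukai bundles in genus 6, holds outside a hyperplane of $|L|$ but fails on that hyperplane. See Section 7.

### Standard facts

We use the following facts about K3 surfaces and curves.

**(F1)** [SD], [Hu, Ch. 2]. Let $L$ be ample. A nonzero class $x$ with $x^2\ge-2$ has $x\cdot L\ne0$, and $h^0(x)\ge2+x^2/2$ if $x\cdot L>0$. If $x$ is nef and big, equality holds and $H^1(-x)=0$. A nonzero nef class of square $0$ is a multiple of an elliptic pencil. Elliptic pencils are primitive, and distinct ones satisfy $E\cdot E'\ge2$.

**(F2)** [SD]. A nef class $H$ with $H^2=4$ is very ample unless some class $x$ has $(x^2,x\cdot H)=(-2,0)$, $(0,1)$ or $(0,2)$.

**(F3)** [Ni], [Do]. Let $\Lambda$ be even of signature $(1,\rho-1)$ with $\rho\le10$. Suppose $L\in\Lambda$ has positive square and is orthogonal to no $(-2)$-vector. Then $\mathcal F^\Lambda$ is irreducible of dimension $20-\rho$, and its very general member has Picard lattice $\Lambda$. Hence $\mathcal P^\Lambda$, if nonempty, is irreducible of dimension $20-\rho+g$.

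**(F4)** [ACGH, III.3 and IV.4]. If $|A|$ is a base point free pencil on a curve or surface, the kernel of $H^0(A)\otimes H^0(B)\to H^0(A+B)$ is $H^0(B-A)$. A complete pencil $A$ on a curve is isolated in $W^1_d(C)$ if its Petri map $H^0(A)\otimes H^0(K_C-A)\to H^0(K_C)$ is surjective.

**(F5)** [ACGH, V]. A general curve is Brill–Noether general, that is, $h^0(B)h^1(B)\le g$ for all line bundles $B$. If a smooth $C\in|L|$ has this property, then $(S,L)$ is Brill–Noether general. Indeed, if $L=M+N$ with $M,N$ nonzero and effective, their sections restrict injectively to $C$.

## 2. The upper bounds

Let $E\ne E'$ be minimal pencils on a Brill–Noether general $(S,L)$. The class $R=L-E-E'$ satisfies
$$R\cdot L=g-4,\qquad R^2=2E\cdot E'-6\ge-2 .$$
If $g=4$, then $R=0$ by (F1), so there are at most two minimal pencils.

If $g=6$ or $8$, then $E\cdot E'\ge3$ would give $h^0(R)h^0(E+E')\ge2\cdot5>g$. Hence $E\cdot E'=2$.

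If $g=6$ and $E_1,\dots,E_5$ are distinct minimal pencils, then $2L-\sum E_j$ has square $0$ and $L$-degree $0$, so it vanishes. Thus any four of them determine the fifth, and there is no sixth.

If $g=8$, nine minimal pencils would span $N_9$ together with $L$. In $N_9$ the class $D=E_1+\dots+E_9-3L$ satisfies
$$D^2=144-270+126=0,\qquad D\cdot L=45-42=3,\qquad (L-D)^2=8 .$$
So $h^0(D)h^0(L-D)\ge2\cdot6>8$, a contradiction. This proves the upper bounds in (a). Their sharpness follows from (b) and (c).

The class $D$ also shows that every curve in the image of $m_9$ has a $g^1_3$. That image therefore has dimension at most $17$, so its codimension in $\mathcal M_8$ is at least $4$, not $3$.

## 3. Genus 4 and 6

We use the following data. In the second row, $h$ is the class of a line and $e_1,\dots,e_4$ are the exceptional curves.

| $g$ | $Y$ | $\lambda$ | $n$ | pencils $F_1,\dots,F_r$ |
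|---|---|---|---|---|
| 4 | $\mathbb P^1\times\mathbb P^1$ | $\mathcal O(1,1)$ | 3 | the two rulings |
| 6 | $\mathbb P^2$ blown up at four general points | $-K_Y$ | 2 | $F_j=h-e_j$ for $j\le4$, and $F_5=2h-\sum e_j$ |

In both cases $\lambda$ is very ample, $K_Y=-(n-1)\lambda$, $F_j^2=0$, and $F_j\cdot F_k=1$ for $j\ne k$. The sum $\sum F_j$ is $\lambda$, respectively $2\lambda$. Multiplying the intersection form of $\operatorname{Pic}Y$ by $n$ gives $\Lambda_g$. The first lemma is classical.

**Lemma 1.** *A smooth $C\in|n\lambda|$ has genus $g$ and is Brill–Noether general. Its $g^1_d$'s are exactly the $r$ distinct pencils $A_j=F_j|_C$. A general curve of genus $g$ arises in this way.*

*Proof.* By adjunction, $C$ has genus $g$ and $K_C=\lambda|_C$ is very ample. By Clifford's theorem every $g^1_d$ is complete. The $A_j$ are distinct because two different $F_j$ map $Y$, and also $C$, birationally onto their images in $\mathbb P^1\times\mathbb P^1$.

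Let $A\neq A_r$ be a $g^1_d$. By (F4), $h^0(A+A_r)\ge4$. By Riemann–Roch, $K_C-A-A_r$ is equivalent to an effective divisor $Z$ of degree $g-4$. For $g=4$ this says $A=A_1$.

For $g=6$ we get $A=h|_C-Z$, where $h^0(h|_C)=h^0(K_C-A_5)=3$. So $Z$ lies in the base scheme of a pencil in $|h|$. That scheme is a reduced point or one of the curves $e_j$. Since $\deg Z=2=e_j\cdot C$, we have $Z=e_j|_C$ and $A=A_j$.

If $C$ were not Brill–Noether general, it would have a $g^1_{d-1}$ or, for $g=6$, a $g^2_5$. Adding or subtracting a point would give infinitely many $g^1_d$'s.

Finally, the $A_j$ recover $C\subset Y$ up to $\operatorname{Aut}Y$. This is clear for $g=4$. For $g=6$, blow up the four singular points of the plane model given by $|K_C-A_5|$. Hence the image of $|n\lambda|=\mathbb P^{15}$ in $\mathcal M_g$ has dimension $15-\dim\operatorname{Aut}Y=3g-3$. ∎

**Proof of (b).** Let $W=\bigoplus_{m=1}^nH^0(Y,m\lambda)$, a vector space of dimension $29$, respectively $22$. Let $w$ be the tautological section on the total space of $\lambda$. For $a\in W$ put
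$$S:\quad w^n+a_1w^{n-1}+\dots+a_n=0,\qquad\qquad C=S\cap\{w=0\}.\tag{1}$$
The total space is the projective cone over $Y$ minus its vertex, so these are the sections of cones considered in [HK].

Let $W^\circ\subset W$ be the open set where $S$ and $C$ are smooth. The curve $C$ is $\{a_n=0\}\subset Y$. Every smooth member of $|n\lambda|$ occurs, since we may take $a_1=\dots=a_{n-1}=0$.

*The surfaces.* For $a\in W^\circ$, the projection $\pi:S\to Y$ is finite of degree $n$, with
$$K_S=\pi^*(K_Y+(n-1)\lambda)=0,\qquad \pi_*\mathcal O_S=\textstyle\bigoplus_{m=0}^{n-1}\mathcal O_Y(-m\lambda).$$
So $S$ is a K3 surface, and $C$ is a hyperplane section for the very ample class $L=\pi^*\lambda$. The classes $E_j=\pi^*F_j$ are nef of square $0$ and $L$-degree $d$. They are not proper multiples of elliptic pencils, because $E_j\cdot E_k=n<4$. They are therefore minimal pencils, and they satisfy the stated relation. By Lemma 1 they induce all $g^1_d$'s of $C$, and by (F5) the surface is Brill–Noether general.

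*The marking is primitive.* Let $x\in\operatorname{Pic}S$ lie in the rational span of $\pi^*\operatorname{Pic}Y$. Then $nx=\pi^*y$ with $y=\pi_*x$, and $y^2=nx^2\equiv0\pmod{2n}$.

For $y=b_1F_1+b_2F_2$ in genus 4, this says $3\mid b_1b_2$. For $y=b_0h+\sum b_je_j$ in genus 6, it says $b_0^2\equiv b_1^2+\dots+b_4^2\pmod4$. In both cases $y\equiv0$ or $\pm F_j$ modulo $n$. The latter would make $E_j$ divisible by $n$. Hence $x\in\pi^*\operatorname{Pic}Y$.

*The count.* We obtain a morphism $W^\circ\to\mathcal P^{\Lambda_g}$, whose composite to $\mathcal M_g$ is dominant by Lemma 1.

The map $Y\to(\mathbb P^1)^r$ given by the $F_j$ is finite and birational onto its image. Thus $Y$ is the normalization of the image of $S$ under the pencils $E_j$, and the marking determines $\pi$ up to $\operatorname{Aut}Y$. The curve $C$ determines $w$ up to a scalar, and (1) is the characteristic polynomial of $w$ over $Y$.

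So the fibres of $W^\circ\to\mathcal P^{\Lambda_g}$ have dimension at most $\dim\operatorname{Aut}Y+1$, which is $7$, respectively $1$. The image has dimension at least $22$, respectively $21$, which is $\dim\mathcal P^{\Lambda_g}$. Hence $W^\circ$ dominates $\mathcal P^{\Lambda_g}$ and $\mathcal F^{\Lambda_g}$. ∎

## 4. Genus 8: the quartic model

Put $\Delta(x)=(x\cdot L)^2-14x^2$, which depends only on $x$ modulo $L$. For $x=aL+\sum b_jE_j\in N_i$ we have
$$\Delta(x)=28q-3b^2,\qquad\text{where } q=\sum b_j^2,\quad b=\sum b_j .$$
Since $b^2\le iq$, the lattice $N_i$ has signature $(1,i)$ for $i\le9$.

Now let $i\le8$. If $q\ge8$, then $\Delta\ge4q\ge32$. If $2\le q\le7$, then $|b|\le q$ gives $\Delta\ge q(28-3q)\ge44$. Hence:

> $(*)$ Every class with $\Delta<32$ is congruent modulo $L$ to $0$, with $\Delta=0$, or to some $\pm E_j$, with $\Delta=25$.

A $(-2)$-vector orthogonal to $L$ would have $\Delta=28$, so (F3) applies. Moreover, $(*)$ holds in all of $\operatorname{Pic}S$ for general $S\in\mathcal F(i)$. It can fail only on the finitely many Noether–Lefschetz divisors defined by an additional class with $\Delta<32$.

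**Lemma 2.** *Let $S\in\mathcal F(i)$ with $1\le i\le8$, and suppose $(*)$ holds in $\operatorname{Pic}S$. Then:*

1. *$S$ contains no curve of $L$-degree $1$;*
2. *its minimal pencils are exactly $E_1,\dots,E_i$;*
3. *$L$ and all $L-E_j$ are very ample;*
4. *$(S,L)$ is Brill–Noether general.*

*Proof.* In this proof, degree means $L$-degree.

(1) A curve of degree $1$ is irreducible, so it has $\Delta\le29$. But $1\not\equiv0,\pm5\pmod{14}$.

(2) By $(*)$, a class with $0<x\cdot L<14$ satisfies $(x\cdot L)^2\ge25+14x^2$. So for every class of positive degree,
$$x^2\ge0,\ 2,\ 4\quad\Longrightarrow\quad x\cdot L\ge5,\ 8,\ 9\quad\text{respectively.}\tag{2}$$
The classes $E_j$ and $L-E_j$ have (square, degree) equal to $(0,5)$ and $(4,9)$. If one of them met a $(-2)$-curve negatively, reflection in that curve would give a class of the same square and smaller positive degree, contradicting these bounds. So they are nef, and $E_j$ is a minimal pencil. Conversely, a minimal pencil has $\Delta=25$ and degree $5$, so it is some $E_j$.

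(3) Apply (F2) to $H=L-E_j$. If $x^2=0$ and $x\cdot H\in\{1,2\}$, then $x$ and $H-x$ are effective of nonnegative square. This gives $9=H\cdot L\ge5+5$, which is absurd. If $x^2=-2$ and $x\cdot H=0$, we may take $x$ effective, so $x\cdot L\ge2$. Then $H-x$ is effective of square $2$ and degree at most $7$, which is also impossible. Thus $H$ is very ample, and so is $L=H+E_j$.

(4) Let $L=M+N$ with $M,N$ nonzero and effective. As $L$ has no base points, $h^0(M),h^0(N)\le8$. We may therefore assume that both move. Their moving parts are nef, with degrees at least $5$ and of sum at most $14$. One has degree at most $7$, so it has square $0$ and is an elliptic pencil, with $h^0=2$. The other has degree at most $9$, hence square at most $4$ and $h^0\le4$. ∎

Embed such a surface as a quartic in $\mathbb P^3$ by $H=L-E_1$, and put $\ell_j=H-E_j$ for $2\le j\le i$. Then
$$\ell_j^2=-2,\quad \ell_j\cdot H=1,\quad \ell_j\cdot\ell_k=0\ \ (j\ne k),\quad \ell_j\cdot E_1=3,\quad \ell_j\cdot L=4 .$$
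So the $\ell_j$ are disjoint lines. They are trisecant to the elliptic quintics in $|E_1|$ and quadrisecant to the curves in $|L|$.

Fix a surface $S_0\in\mathcal F(8)$ with $\operatorname{Pic}S_0=N_8$. By forgetting pencils, it defines a point of every $\mathcal F(i)$ with $i\le 8$.

**Lemma 3.** *On $S_0$:*

1. *the class $M=4H-L-\ell_2-\dots-\ell_6$ is not effective;*
2. *the class $Q_i=4H-E_1-\ell_2-\dots-\ell_i$ has $h^0(Q_i)\le16-2i$ for $1\le i\le8$.*

*Proof.* We have $M\cdot L=2$ and $M^2=-4$. An effective divisor of $L$-degree $2$ is reduced and irreducible by Lemma 2(1), so its square is at least $-2$. This proves (1).

Next, $Q_8\cdot E_1=20-21<0$ and $E_1$ is nef, so $h^0(Q_8)=0$. Since $Q_{j-1}\cdot\ell_j=1$, restriction to $\ell_j$ gives $h^0(Q_{j-1})\le h^0(Q_j)+2$. This proves (2). ∎

## 5. Quadrisecants and the moduli map

**Lemma 4.** *Let $S$ be as in Lemma 2, let $C\in|L|$ be general, and put $A_j=E_j|_C$. The $A_j$ are distinct isolated points of $W^1_5(C)$. Moreover $h^0(K_C-A_j)=4$, and $h^0(K_C-A_j-A_k)=1$ for $j\ne k$.*

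*Proof.* The classes $L-E_j$ and $E_j+E_k$ are nef and big. By (F1), restriction to $C$ gives $H^0(E_j)\cong H^0(A_j)$ and
$$h^0(K_C-A_j-A_k)=h^0(L-E_j-E_k)=1.$$
The last equality holds because $L-E_j-E_k$ is a line in the embedding by $|L-E_j|$. Riemann–Roch gives $h^0(K_C-A_j)=4$, so the injection $H^0(L-E_j)\to H^0(K_C-A_j)$ is an isomorphism.

The class $L-2E_j$ is not effective, since $(L-2E_j)\cdot(L-E_j)=-1$. By (F4), the map
$$H^0(E_j)\otimes H^0(L-E_j)\to H^0(L)$$
is injective, so its image is a hyperplane in the $9$-dimensional target. The equation of a general $C$ lies outside this hyperplane. The Petri map of $A_j$ is then an isomorphism. By (F4), $A_j$ is isolated and $h^0(K_C-2A_j)=0$. In particular $A_j\ne A_k$. ∎

**Proof of (c).** The assertions about a general member of $\mathcal F(i)$ follow from Lemmas 2 and 4.

Let $C\in|L|$ be general on $S_0$. We claim that *$(S_0,C)$ is an isolated point of its fibre under $m_6$.*

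If not, there is a family $(S_t,C_t)$ of $N_6$-marked pairs over a disc, nonconstant in moduli and starting at $(S_0,C)$, whose family of curves is trivial. Identify $C_t$ with $C$. The bundles $E_{j,t}|_C$ vary continuously in $W^1_5(C)$, so they equal $A_j$ by Lemma 4.

For small $t$ the class $H_t$ is very ample. The restriction $H^0(S_t,H_t)\to H^0(C,K_C-A_1)$ is an injection of $4$-dimensional spaces, hence an isomorphism. So all the $S_t$ are quartics containing one fixed curve $C\subset\mathbb P^3$.

The line $\ell_{j,t}$ is spanned by the unique divisor in $|K_C-A_1-A_j|$, so it does not depend on $t$. Hence
$$S_t\supset C\cup\ell_2\cup\dots\cup\ell_6 .$$
If $S_t\ne S_0$, the residual intersection with $S_0$ is an effective divisor of class $M$, contradicting Lemma 3(1). Thus $S_t=S_0$, with the same curve and the same marking. This proves the claim.

For $i=7,8$ the forgetful map $\mathcal P(i)\to\mathcal P(6)$ has finite fibres, since a polarized K3 surface has finitely many classes of given square and degree. So $(S_0,C)$ is isolated in its fibre for $i=6,7,8$. As $\mathcal P(i)$ is irreducible of dimension $27-i$, these three maps are generically finite. Their images have codimension $i-6$ in the $21$-dimensional space $\mathcal M_8$.

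In particular $m_6$ is dominant. For $i\le5$ it factors through $m_i$, which is therefore dominant with general fibre of dimension $6-i$. Dominance of $m_6$ also puts a general curve on a surface where exactly six of its pencils are induced.

Finally, suppose a Brill–Noether general curve of genus 8 is a hyperplane section of a K3 surface with seven minimal pencils. By (F5) and Section 2, they span $N_7$ together with $L$. The pair then lies in $\mathcal P^\Lambda$ for one of the finitely many even overlattices $\Lambda\supseteq N_7$ of finite index. These spaces have dimension at most $20$, so they do not dominate $\mathcal M_8$. ∎

This also completes the proof of (a).

## 6. Trisecants and unirationality

The trisecants of an elliptic quintic have the following classical description.

**Lemma 5.** *Let $E\subset\mathbb P^3$ be a smooth elliptic quintic with hyperplane class $\eta$. For each $\delta\in\operatorname{Pic}^2E$, exactly one line meets $E$ in a divisor of class $\eta-\delta$. It varies algebraically with $(E,\delta)$.*

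*Proof.* Let $V\subset H^0(\eta)$ be the hyperplane of linear forms. Since $\delta$ has no base points, such lines correspond to the nonzero $u\in H^0(\eta-\delta)$, up to scalars, with $uH^0(\delta)\subset V$. These $u$ are the nonzero elements of the kernel of
$$\mathbb C^3\cong H^0(\eta-\delta)\longrightarrow\operatorname{Hom}\big(H^0(\delta),H^0(\eta)/V\big)\cong\mathbb C^2 .$$
Suppose the kernel contains independent $u,u'$, and let $s,s'$ be a basis of $H^0(\delta)$. Then $E$ lies on the nonzero quadric $(us)(u's')-(us')(u's)$. But a smooth nonplanar quintic on a quadric has genus $0$ or $2$. So the kernel always has dimension one. ∎

**Proof of (d) for $1\le i\le8$.** Let $B$ parametrize the following data:

* a smooth plane cubic $E$;
* points $p_1,\dots,p_i\in E$;
* four sections of $\eta=\mathcal O_E(2)(-p_1)$ that embed $E$ in $\mathbb P^3$ as a quintic.

The space of pointed smooth cubics is irreducible and birational to a $\mathbb P^{9-i}$-bundle over $(\mathbb P^2)^i$. Since $B$ is open in a vector bundle over it, $B$ is irreducible and rational.

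For $2\le j\le i$, let $\ell_j$ be the trisecant that Lemma 5 attaches to $\mathcal O_E(1)(-p_j)$. On a plane cubic, every line bundle of degree $5$ has the form $\mathcal O(2)(-p)$, and every one of degree $2$ has the form $\mathcal O(1)(-p)$. So every elliptic quintic with $i-1$ trisecants arises from $B$.

Containing $E$ imposes at most $20$ conditions on quartics. Containing each trisecant imposes at most $2$ more. Thus
$$h^0\big(\mathcal I_{E\cup\ell_2\cup\dots\cup\ell_i}(4)\big)\ge35-20-2(i-1)=17-2i .\tag{3}$$
Over the open subset of $B$ where equality holds, these quartics form a projective bundle. Let $T$ be the open subset of smooth quartics in this bundle.

A general $S\in\mathcal F(i)$ occurs in $T$. Indeed, by Lemma 2 it is a quartic containing a smooth $E\in|E_1|$ and trisecants $\ell_2,\dots,\ell_i$. By Lemma 3(2) and semicontinuity, $h^0(S,Q_i)\le16-2i$. The left side of (3) is at most $1+h^0(S,Q_i)$, so equality holds in (3).

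Hence $T$ is nonempty, irreducible and rational. On the family of quartics over $T$, consider the classes
$$L=H+E,\qquad E_1=E,\qquad E_j=H-\ell_j .$$
They give a primitive embedding of $N_i$ on one fibre, hence on all fibres, as $T$ is connected. The class $L$ is ample because $E$ is nef. We obtain a morphism $T\to\mathcal F(i)$, and we have just seen that it is dominant. The bundle of linear systems $|L|$ over $T$ dominates $\mathcal P(i)$. ∎

For $i=9$ the surfaces are not Brill–Noether general, but unirationality still holds. We show that $N_9\cong U\oplus E_8(-2)$. This lattice is known to describe quadratic base changes of rational elliptic surfaces [CG, Prop. 4.17], and the moduli space without marking is rational by [Ma].

**Proof of (d) for $i=9$.** Choose eight general points of $\mathbb P^2$ and two general cubics $G_0,G_1$ through them. These choices form a rational variety of dimension $16+2$.

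Let $X$ be the blow-up of the nine base points of the pencil, with classes $h,e_1,\dots,e_9$. The K3 surface
$$S=\{s^2G_0=t^2G_1\}\subset\mathbb P^1\times\mathbb P^2$$
is a double cover $\pi:S\to X$. Its projection to $\mathbb P^1$ has irreducible fibres, whose class $D$ satisfies $2D=-\pi^*K_X$.

The ample class $L=\pi^*h+2D$ and the classes $E_j=D+\pi^*e_j$ have the Gram matrix of $N_9$, and $\sum E_j-3L=D$. Since $\operatorname{Pic}X=\langle K_X,e_9\rangle\oplus E_8(-1)$, they span
$$\mathbb ZD+\pi^*\operatorname{Pic}X=\langle D,\pi^*e_9\rangle\oplus E_8(-2)\cong U\oplus E_8(-2).$$
Here $E_8$ denotes the root lattice. Every nonzero class of $E_8/2E_8$ contains a vector of norm $2$ or $4$. A proper even overlattice would therefore contain a $(-2)$-class orthogonal to $D$. On $S$ such a class would give a reducible fibre. So the marking is primitive.

The marking determines $\pi^*h=L-2D$ and the curves $\pi^*e_j$. It thus determines the double plane, the base points and the branch curve $G_0G_1=0$, up to $\mathrm{PGL}_3$. The family therefore has $18-8=10=\dim\mathcal F(9)$ moduli, and it dominates $\mathcal F(9)$. Its bundle of linear systems $|L|$ dominates $\mathcal P(9)$. ∎

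The Theorem is proved.

## 7. Lazarsfeld–Mukai bundles

For a complete base point free pencil $A$ on a smooth $C\in|L|$, the rank two bundle $\mathcal E_{C,A}$ is the dual of the kernel of $H^0(A)\otimes\mathcal O_S\to A$. Its $L$-slope is $g-1$. Stability below means slope stability with respect to $L$.

**Proposition 6.** *Let $S$ be a smooth surface from Section 3, and let $C\in|L|$ be smooth.*

1. *If $g=4$, then $\mathcal E_{C,A}$ is strictly semistable for every $A\in W^1_3(C)$.*
2. *If $g=6$ and $C$ is outside the hyperplane $\pi^*|\lambda|\subset|L|$, then $\mathcal E_{C,A}$ is unstable for every $A\in W^1_4(C)$.*
3. *If $g=6$ and $C\in\pi^*|\lambda|$ is general, then $\mathcal E_{C,A}$ is stable for some $A\in W^1_4(C)$.*

*Proof.* In cases 1 and 2 we have $A=E_j|_C$ for some $j$. For $g=4$, the argument of Lemma 1 applies directly to $C$. For $g=6$, the curve has equation $w=a$ with $a\in H^0(\lambda)$, so it maps isomorphically to a member of $|2\lambda|$ and Lemma 1 applies.

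As in [HK, Lemma 5.1], factor the evaluation map through $\mathcal O_S(E_j)$. The two factors have kernels $\mathcal O_S(-E_j)$ and $\mathcal O_S(E_j-L)$. Dualizing gives
$$0\to\mathcal O_S(L-E_j)\to\mathcal E_{C,A}\to\mathcal O_S(E_j)\to0 .$$
The outer terms have slopes $3,3$ for $g=4$ and $6,4$ for $g=6$. This proves 1 and 2.

In case 3, $C$ is a double cover of an elliptic curve, so it has infinitely many base point free $g^1_4$'s. Choose one, $A$, different from all five $E_j|_C$. Let $s_0,s_1$ be a basis of $H^0(A)$.

If $\mathcal E_{C,A}$ is not stable, its dual contains a line bundle $\mathcal O_S(-N)$ with $N\cdot L\le5$. The inclusion is given by $u_0,u_1\in H^0(N)$ with $u_0s_0+u_1s_1=0$ on $C$. No nonzero section of $N$ vanishes on $C$, so $u_0,u_1$ are independent. After removing their common divisor, $N$ is nef.

If $N^2>0$, the Hodge index theorem forces $N^2=2$ and $N\cdot L=5$. Then $h^0(N)h^0(L-N)\ge9$, contradicting Brill–Noether generality. So $N^2=0$, the $u_k$ have no common zero, and $N|_C=A$. Elliptic curves on $S$ have $L$-degree at least $3$, so $N$ is a minimal pencil. By Theorem (a) it is one of the $E_j$, contradicting the choice of $A$. ∎

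## References

* [ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
* [AK] M. Artebani, S. Kondō, *The moduli of curves of genus six and K3 surfaces*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0808.0294.
* [CG] C. Camere, A. Garbagnati, *On certain isogenies between K3 surfaces*, arXiv:1905.08859.
* [Do] I. Dolgachev, *Mirror symmetry for lattice polarized K3 surfaces*, J. Math. Sci. 81 (1996).
* [HK] M. Hoff, A. L. Knutsen, *Brill–Noether general K3 surfaces with the maximal number of elliptic pencils of minimal degree*, arXiv:2001.07952.
* [Hu] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.
* [Ma] S. Ma, *Rationality of the moduli spaces of 2-elementary K3 surfaces*, arXiv:1110.5110.
* [Mu] S. Mukai, *Curves, K3 surfaces and Fano 3-folds of genus ≤ 10*, in Algebraic Geometry and Commutative Algebra I, Kinokuniya, 1988.
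* [Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
* [SD] B. Saint-Donat, *Projective models of K-3 surfaces*, Amer. J. Math. 96 (1974).
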